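\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{noitemsep}
\setlist[enumerate,1]{label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathrm N}
\newcommand{\hto}{\rightsquigarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SHom}{SHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tot}{Tot}

\title{Existence and non-existence of simplicial model structures on dg algebras}
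\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard function complexes between differential graded algebras do not make them into a simplicial model category. We show that a different choice does so for associative chain algebras and for associative cochain algebras, over any commutative ring. In contrast, no enrichment at all succeeds for unbounded dg algebras, for dg categories, or for the commutative and Lie dg algebras of rational homotopy theory.
\end{abstract}

\section{Introduction}
Simplicial rings, simplicial commutative rings and simplicial Lie algebras all form \emph{simplicial model categories} \cite{Q67}. Three things are contained in this statement.
\begin{enumerate}
\item[(1)] Any two objects have a function complex $\Map(A,B)$, and these compose in a strictly associative and unital way.
\item[(2)] Objects can be tensored and cotensored with simplicial sets.
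\item[(3)] Quillen's axiom SM7 holds, so that $\Map(A,B)$ has the correct homotopy type when $A$ is cofibrant and $B$ fibrant.
\end{enumerate}
For calculation one usually prefers dg algebras, whose model structures are found in \cite{Q69,BG76,Jar97,Hin97}. Each of these model categories is Quillen equivalent to a simplicial one \cite{Dug01}, but the replacement has different objects. Are the categories of dg algebras themselves simplicial?

The customary answer is no, for the following reason. Working over a field, one tries
\[
\Map(A,B)_n=\Hom(A,\Omega_n\otimes B)
\]
for a simplicial dg algebra $\Omega$. Composition in (1) uses the multiplication $\Omega_n\otimes\Omega_n\to\Omega_n$, which is a homomorphism only when $\Omega_n$ is commutative. For (2) the functor $\Omega_n\otimes-$ must preserve products, so $\Omega_n$ must be finite-dimensional in each degree. Polynomial forms meet the first demand, and give (1) and (3) in characteristic zero \cite{BG76,Hin97}. Normalised cochains meet the second; for associative algebras they lead to enrichments over dg coalgebras \cite{AJ13} and cubical sets \cite{LG18}. Nothing meets both. The two vertices of $\Omega_1$ would be separated by an idempotent, and an idempotent in a commutative dg algebra is a cycle, so that $\Omega_1$ would be disconnected. A coalgebraic form of this last fact appears in \cite[Proposition 8.10]{LGL}.

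This reasoning concerns enrichments of one particular shape. So do the other negative results on this question that we know of, such as the loss of tensors under change of base along the Dold--Kan correspondence \cite[Example 3.11]{FN25}. To our knowledge the question for arbitrary enrichments has remained open. The following table answers it, and shows that the customary answer is wrong in two cases.
\[
\begin{array}{l|ccc}
 & \text{chain} & \text{cochain} & \text{unbounded}\\ \hline
\text{associative} & \text{yes} & \text{yes} & \text{no}\\
\text{commutative} & \text{no} & \text{no} & \text{no}\\
\text{Lie} & \text{no} & \text{no} & \text{no}
\end{array}
\]
Here chain and cochain algebras are non-negatively graded. The first row holds over any non-zero commutative ring, and the others over any field of characteristic zero.

The positive entries are Theorem~\ref{thm:yes}, which applies to algebras over any non-symmetric operad. The negative ones come from Theorem~\ref{thm:no}: over a field, if a tensored and cotensored enrichment of one of these categories has the property that homotopic maps agree on homology, then it is discrete. Corollary~\ref{cor:model} deduces that these entries remain negative for any choice of cofibrations. It also covers Quillen's reduced dg Lie algebras. Corollary~\ref{cor:dgcat} treats both of Tabuada's model structures on dg categories.

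The positive result, proved in Section 2, builds on the full embedding of chain algebras in simplicial algebras due to Schwede and Shipley \cite{SS03}. The new point is that its image is closed under cotensors. For the negative results we show that any enrichment of algebras would induce one of complexes in which the tensor product of homotopies obeys the interchange law strictly. Section 3 studies such structures on complexes and Section 4 returns to algebras. The technique of constraining a hypothetical adjoint structure through its effect on a few small colimits is used in \cite{FLK80} to rule out biclosed tensor products, and in \cite{BG15} together with the interchange law. We end with a negative answer to a related question of Yekutieli \cite{Yek26}.

\section{Simplicial structures on chain and cochain algebras}
In this section $k$ is any commutative ring, and $\V$ is the category of non-negatively graded chain complexes of $k$-modules or that of non-negatively graded cochain complexes. Both are cofibrantly generated model categories whose weak equivalences are the quasi-isomorphisms. The fibrations are the maps that are surjective in positive degrees in the first case, and in all degrees in the second.

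\subsection{Two tensor products.}
Normalisation $\N$ identifies simplicial modules with chain complexes and cosimplicial modules with cochain complexes. We treat it as an identification. So $\V$ has two monoidal structures with unit $k$: the levelwise tensor product $X\odot Y$, and the tensor product of complexes, which in this section we write $X\boxtimes Y$. The Alexander--Whitney map gives natural transformations
\[
\pi:X\odot Y\to X\boxtimes Y\quad\text{(simplicial case)},\qquad
j:X\boxtimes Y\to X\odot Y\quad\text{(cosimplicial case)}.
\]
They are associative and unital, $\pi$ is split epi and $j$ is split mono; see \cite[Section 2.3]{SS03} and its dual.

For $0\le a\le n$ the front face $[0,a]$ and the back face $[a,n]$ of $[n]$ induce maps
\[
r_a:X_n\otimes Y_n\to X_a\otimes Y_{n-a}\qquad\text{and}\qquad r^a:X^a\otimes Y^{n-a}\to X^n\otimes Y^n
\]
in the two cases. The Alexander--Whitney map is built from these \emph{modulo degeneracies}. The following lemma removes the degeneracies from the description. Part (b) should be compared with the box product of cosimplicial objects \cite{Bat93,MS04}.

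\begin{Lemma}\label{lem:AW}
\begin{enumerate}
\item In the simplicial case, $\ker\pi_n=\bigcap_a\ker r_a$.
\item In the cosimplicial case, $\operatorname{im}j^n=\sum_a\operatorname{im}r^a$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $Z$ be a bisimplicial object in an abelian category, and let $\pi:\diag Z\to Z'$ be the simplicial map whose normalisation is the Alexander--Whitney map $\N(\diag Z)\to\Tot(\N\N Z)$. We show that $\ker\pi_n$ is the joint kernel of the maps $r_a:Z_{n,n}\to Z_{a,n-a}$. Taking $Z_{p,q}=X_p\otimes Y_q$ gives (a), and taking $X^p\otimes Y^q$ in the opposite of the category of modules gives (b).

For a simplicial object $X$ and a non-empty $T\subseteq[n]$, let $\rho_T:X_n\to\N_{|T|-1}X$ be restriction to the face $T$ followed by the quotient by degeneracies. We have:
\begin{equation}\label{eq:monic}
\text{for each }v\in[n]\text{ the maps }\rho_T\text{ with }v\in T\text{ are jointly monic.}
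\end{equation}
Indeed $X_n$ is the object of chain maps $\N\Delta^n\to\N X$, and $\N\Delta^n$ is spanned by the faces containing $v$ together with their boundaries.

Applied to $Z'$, this shows that $\ker\pi_n$ is the joint kernel of all the maps $\rho_T\pi_n$. By the Alexander--Whitney formula, $\rho_T\pi_n$ has one component for each $a\in T$. It is given by $\rho_{T\cap[0,a]}$ in the first variable and $\rho_{T\cap[a,n]}$ in the second, and so factors through $r_a$. Now fix $a$ and let $T\ni a$ vary. Then $T\cap[0,a]$ and $T\cap[a,n]$ run independently over the faces of $[0,a]$ and of $[a,n]$ containing $a$. By \eqref{eq:monic}, used in each variable in turn, the joint kernel of these components is $\ker r_a$.
\end{proof}

\subsection{Cotensors.}
In both cases $\V$ is a tensored and cotensored simplicial category, by \cite[II.1]{Q67} and its dual. For a simplicial module $X$ and a simplicial set $K$, the module $(X^K)_n$ consists of the maps $\Delta^n\times K\to X$. For a cosimplicial module, $(X^K)^n$ consists of the functions $f:K_n\to X^n$, and an operator $\theta$ acts by $(\theta_*f)(\sigma)=\theta_*f(\theta^*\sigma)$.

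The pointwise tensor product $\varphi:X^K\odot Y^K\to(X\odot Y)^K$ and the constant map $k\to k^K$ make $(-)^K$ lax monoidal for $\odot$. Moreover the canonical maps
\begin{equation}\label{eq:canonical}
X^L\to X^K\quad(\text{for }K\to L),\qquad X\cong X^{\Delta^0},\qquad (X^K)^L\cong X^{K\times L}
\end{equation}
are monoidal transformations.

\begin{Proposition}\label{prop:lax}
The functors $(-)^K$ are also lax monoidal for $\boxtimes$, in such a way that the maps \eqref{eq:canonical} are monoidal transformations.
\end{Proposition}
\begin{proof}
\emph{The simplicial case.} Fix an $m$-simplex $w=(\alpha,\sigma)$ of $\Delta^n\times K$ and $0\le b\le m$, and put $a=\alpha(b)$. For $f\in(X^K)_n$ and $g\in(Y^K)_n$ we have
\[
r_b\bigl(\varphi(f\otimes g)(w)\bigr)=f(w|_{[0,b]})\otimes g(w|_{[b,m]}).
\]
As $\alpha$ is monotone, $w|_{[0,b]}$ lies in $\Delta^{[0,a]}\times K$ and $w|_{[b,m]}$ lies in $\Delta^{[a,n]}\times K$. So the linear map $z\mapsto r_b(\varphi(z)(w))$ factors through $r_a$. By Lemma~\ref{lem:AW}(a), if $\pi z=0$ then $\varphi(z)$ takes all its values in $\ker\pi$. Hence there is a unique
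\[
\psi:X^K\boxtimes Y^K\to(X\boxtimes Y)^K
\]
with $\psi\pi=\pi^K\varphi$. Naturality, associativity, unitality and compatibility with \eqref{eq:canonical} are equations between maps out of a $\boxtimes$-product. Precomposed with the epimorphism from the corresponding $\odot$-product, each follows from the same equation for $\varphi$.

\emph{The cosimplicial case.} For $f\in(X^K)^a$, $g\in(Y^K)^{n-a}$ and $\sigma\in K_n$ we have
\[
\varphi\bigl(r^a(f\otimes g)\bigr)(\sigma)=r^a\bigl(f(\sigma|_{[0,a]})\otimes g(\sigma|_{[a,n]})\bigr).
\]
By Lemma~\ref{lem:AW}(b) there is a unique $\psi$ with $j^K\psi=\varphi j$. The required equations follow from those for $\varphi$, since cotensors of $j$ are monic.
\end{proof}

\subsection{The model structure.}
\begin{Theorem}\label{thm:yes}
Let $\OO$ be a non-symmetric operad in $(\V,\boxtimes)$. Then the $\OO$-algebras form a simplicial model category whose weak equivalences, fibrations and cotensors are those of the underlying complexes. In particular the standard model categories of associative chain algebras and of associative cochain algebras are simplicial.
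\end{Theorem}
\begin{proof}
If $A$ is an $\OO$-algebra then, by Proposition~\ref{prop:lax}, $A^K$ is an algebra over the operad $\OO^K$, and so over $\OO$ by restriction along $\OO\to\OO^K$. The maps \eqref{eq:canonical} are then maps of algebras. Let $\Map(A,B)_n$ be the set of algebra maps $A\to B^{\Delta^n}$. This defines a simplicial subset of the function complex in $\V$. These subsets contain the identities, and they are closed under composition because the composite of $f$ and $g$ is
\[
A\xrightarrow{\ f\ }B^{\Delta^n}\xrightarrow{\ g^{\Delta^n}\ }(C^{\Delta^n})^{\Delta^n}\cong C^{\Delta^n\times\Delta^n}\longrightarrow C^{\Delta^n}.
\]
So we have a simplicial category. Limits of algebras are formed in $\V$, so $K\mapsto B^K$ takes colimits to limits, and therefore $\Map(A,B^K)\cong\Map(A,B)^K$. The endofunctor $(-)^K$ of the locally presentable category of algebras is accessible and preserves limits. It therefore has a left adjoint, and since $(B^{\Delta^n})^K\cong(B^K)^{\Delta^n}$ this adjoint is a tensor by $K$.

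Axiom SM7 asks that for a monomorphism $K\to L$ and a fibration $X\to Y$ the map
\begin{equation}\label{eq:SM7}
X^L\to X^K\times_{Y^K}Y^L
\end{equation}
be a fibration, trivial if either given map is. This is a statement about $\V$, and is classical for simplicial modules \cite[II.4]{Q67}. In the cosimplicial case \eqref{eq:SM7} is levelwise surjective. If $W$ is the kernel of $X\to Y$, then the kernel of \eqref{eq:SM7} is the diagonal of the bicosimplicial module $\Hom(\Z L_p/\Z K_p,W^q)$. By the Eilenberg--Zilber theorem it has the cohomology of the first quadrant double complex $\Hom(C_*(L,K),W)$. This vanishes if $W$ is acyclic, because each $C_p(L,K)$ is free. It also vanishes if $K\to L$ is a weak equivalence, because $C_*(L,K)$ is then contractible.

In particular $A\to A^{\Delta^1}\to A\times A$ is a path object for every algebra $A$. All objects are fibrant, so the model structure exists by Quillen's path object argument \cite[Lemma 2.3]{SS00}.
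\end{proof}

\subsection{Remark.}
Since $\pi$ is epi, a chain algebra is the same thing as a simplicial algebra whose multiplication factors through $\pi$. This is the full embedding $\Gamma$ of \cite[Proposition 2.13]{SS03}, and for chain algebras our function complex is simply $\Map(\Gamma A,\Gamma B)$. Other choices of $\OO$ show that the modules in $\V$ over a chain or cochain algebra, and the chain $A_\infty$-algebras with strict morphisms, form simplicial model categories.

\section{Homotopies of complexes}
From now on $k$ is a field unless we say otherwise, and differentials have degree $-1$. A \emph{range} is one of the sets
\[
\Z,\qquad\{n:n\ge r\},\qquad\{n:n\le-r\}\qquad(r\ge0).
\]
We fix a range $R$ and now write $\V$ for the category of complexes concentrated in degrees belonging to $R$. It is closed under the usual tensor product $\otimes$, though it need not contain the unit.

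\subsection{Systems of homotopies.}
Of a simplicial enrichment we shall use only the edges. A \emph{system of homotopies} on a category $\C$ is a category $\HH\supseteq\C$ with the same objects, together with functors $s,t:\HH\to\C$ that restrict to the identity on $\C$. We call the morphisms of $\HH$ \emph{homotopies} and write them $f:A\hto B$. The system is
\begin{itemize}[noitemsep]
\item \emph{trivial} if $s=t$;
\item \emph{adjoint} if the inclusion $\C\to\HH$ has a left adjoint $C$ and a right adjoint $F$, so that $\C(CA,B)\cong\HH(A,B)\cong\C(A,FB)$.
\end{itemize}
A simplicial category gives a system with $\HH(A,B)=\Map(A,B)_1$. It is adjoint if tensors and cotensors by $\Delta^1$ exist.

A functor of one or more variables between categories with systems is \emph{enriched} if it is equipped with an extension to homotopies that commutes with $s$ and $t$. A natural transformation between enriched functors is \emph{enriched} if it is natural with respect to homotopies.

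\begin{Lemma}\label{lem:formal}
Let $\C$ be a complete and cocomplete category with an adjoint system.
\begin{enumerate}
\item The limit of a diagram of enriched $\C$-valued functors and enriched transformations is enriched. So are its projections, and so is the transformation induced by any enriched cone. The same holds for colimits.
\item If $\alpha$ and $\beta$ are transformations between enriched $\C$-valued functors, $\beta$ and $\beta\alpha$ are enriched, and $\beta$ is pointwise monic, then $\alpha$ is enriched. The dual also holds.
\item The homotopies that commute in $\HH$ with the structure maps form adjoint systems on $\C/Z$ and on $Z/\C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The inclusion $\C\to\HH$ preserves limits and colimits, and hence monomorphisms and epimorphisms. This gives (b), and gives (a) on forming the (co)limit in $\HH$. Compatibility with $s$ and $t$ is seen by applying them to the equations that define an induced homotopy. On $\C/Z$ the left adjoint sends $A\to Z$ to its adjunct $CA\to Z$, and the right adjoint sends $B$ to $FB\times_{FZ}Z$. The case of $Z/\C$ is dual.
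\end{proof}

\subsection{Tensor systems.}
A \emph{tensor system} is a system of homotopies $\K$ on $\V$ with the following properties and structure.
\begin{enumerate}
\item[(T1)] Finite direct sums of complexes are biproducts in $\K$. Thus $\K$ is additive, as are $s$, $t$ and the inclusion of $\V$.
\item[(T2)] The functor $\otimes$ is enriched, and so is its associativity isomorphism.
\item[(T3)] For each one-dimensional complex $S=k\sigma$ in $\V$, of degree $n$ say, there are functions $\int:\K(S,M)\to M_{n+1}$, natural for chain maps in $M$, such that
\[
d\textstyle\int f=(tf)(\sigma)-(sf)(\sigma).
\]
When $M$ is finite-dimensional, the subspace
\[
\Null(S,M)=\{f:\textstyle\int gf=0\text{ for all }g:M\hto M'\}
\]
has finite codimension in $\K(S,M)$.
\end{enumerate}
The system is \emph{symmetric} if the symmetry isomorphism of $\otimes$ is also enriched.

In (T3), $\K(S,M)$ is a vector space by postcomposition with scalars. Any family of functions $\K(S,M)\to M_p$ that is natural for chain maps is linear, by naturality for scalars and for the maps $M\oplus M\to M$. In particular $\int$ is linear. Likewise $\otimes$ is additive in each variable on $\K$, since it preserves biproducts. Note that (T2) includes the interchange law
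\[
(f\otimes1)(1\otimes g)=f\otimes g=(1\otimes g)(f\otimes1).
\]

\begin{Lemma}\label{lem:cone}
Suppose that a tensor system is not trivial. Then there is an even $n$, with $n,n+1,n+2\in R$, and a homotopy $a:S\hto D$ from the one-dimensional complex $S$ of degree $n$ to its cone $D$, such that $sa=0$ and $ta$ is the inclusion. If $R=\Z$ we may take $n=0$.
\end{Lemma}
\begin{proof}
Take $f:M\hto N$ with $sf\ne tf$. Subtracting $sf$ we may suppose that $sf=0$. Choose a homogeneous $m$ with $(tf)(m)\ne0$, and tensor $f$ with the identity of a complex in $\V$ with basis $y,dy$. Then $1\otimes tf$ does not kill the cycle $z=dy\otimes m\pm y\otimes dm$. We can choose the degree of $y$ so that the degree $n$ of $z$ is as required. Chain maps into $D$ correspond to linear forms in degree $n$, so one of them sends $(1\otimes tf)(z)$ to $\sigma\in D$. Compose $1\otimes f$ with this map on one side, and with $\sigma\mapsto z$ on the other.
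\end{proof}

Both of the following arguments use the exterior algebra $E$ on generators $\varepsilon,\tau$ of degree $1$, with $d\varepsilon=1$ and $d\tau=0$. It has a derivation $\partial$ of degree $0$, commuting with $d$, given by $\partial\varepsilon=\tau$ and $\partial\tau=0$. We write $\mu$ for multiplication maps.

\subsection{The symmetric case.}
\begin{Proposition}\label{prop:symmetric}
Every symmetric tensor system is trivial.
\end{Proposition}
\begin{proof}
Suppose not, and take $n$ as in Lemma~\ref{lem:cone}. Adjoin to $E$ a central variable $u$ of degree $n$ with $du=\partial u=0$. For $p\ge1$ the complexes $S_p=ku^p$ and $E_p=u^pE$ lie in $\V$. Write $i:S_p\to E_p$ for the inclusion. Since $E_1$ contains the cone on $S_1$, there is $a:S_1\hto E_1$ with $sa=0$ and $ta=i$.

Identify $E_3$ with $S_1\otimes E_2$ and with $S_1\otimes S_1\otimes E_1$ by multiplication. For $b,c:S_1\hto E_1$ define homotopies $E_3\hto E_3$ by
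\[
L_b=\mu(b\otimes1_{E_2}),\qquad L_{b,c}=\mu(b\otimes c\otimes1_{E_1}).
\]
The symmetry is natural for $b$ and $c$, it is the identity on $S_1\otimes S_1$, and $E[u]$ is graded commutative. Hence $L_{b,c}=L_{c,b}$. In particular $L_c=L_{c,i}=L_{i,c}$, which as a homotopy $S_1\otimes S_1\otimes E_1\hto S_1\otimes E_2$ is $1\otimes\mu(c\otimes1)$. The interchange law now gives $L_bL_c=L_{b,c}$. So all the $L_b$ commute, and they include the scalars $\lambda=L_{\lambda i}$. The Leibniz rule and the interchange law also give
\[
\partial L_b=L_b\partial+L_{\partial b}.
\]

Put $h=L_a$ and $g=L_{\partial a}$. For each $q\in k[x]$ it follows that $\partial q(h)=q(h)\partial+g\,q'(h)$. Since $\partial i=0$ we obtain
\begin{equation}\label{eq:chain}
\partial\,q(h)\,i=g\,q'(h)\,i:S_3\hto E_3 .
\end{equation}
Now $sh=0$ and $th=1$, so $\int q(h)i$ is a combination of $u^3\varepsilon$ and $u^3\tau$ whose boundary is $(q(1)-q(0))u^3$. Its coefficient of $u^3\varepsilon$ is therefore $q(1)-q(0)$. Applying $\partial$ and using \eqref{eq:chain} we find
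\begin{equation}\label{eq:ftc}
\textstyle\int g\,q'(h)\,i=(q(1)-q(0))\,u^3\tau .
\end{equation}

By (T3) there is a non-zero polynomial $w$ with $w(h)i\in\Null(S_3,E_3)$. By \eqref{eq:ftc}, $q(1)=q(0)$ whenever $w$ divides $q'$. Write $w=x^mw_1$ with $w_1(0)\ne0$, and use the Chinese remainder theorem to find $q$ with
\[
q\equiv0\pmod{x^{m+1}},\qquad q\equiv1\pmod{(x-1)w_1^2}.
\]
Then $w$ divides $q'$, whereas $q(0)=0$ and $q(1)=1$. This is a contradiction.
\end{proof}

\subsection{The unbounded case.}
Without symmetry the order of a product matters. What replaces symmetry in the next argument is that a one-dimensional complex of degree $1$ is invertible, which is false in the categories of Section 2.

\begin{Proposition}\label{prop:unbounded}
If $R=\Z$ then every tensor system is trivial.
\end{Proposition}
\begin{proof}
Suppose that $\K$ is not trivial.

\emph{We first arrange that the unit isomorphisms are enriched.} Identifying $k\otimes M$ and $M\otimes k$ with $M$, put $\lambda f=1_k\otimes f$ and $\rho f=f\otimes1_k$. These are additive endofunctors of $\K$ that fix $\V$ and do not change $sf$ or $tf$. By (T2) they are commuting idempotents, with $\lambda(f\otimes g)=\lambda f\otimes g$ and $\rho(f\otimes g)=f\otimes\rho g$. So the homotopies fixed by both form a tensor system. It contains $\lambda\rho f$ for every $f$, and so is not trivial. We replace $\K$ by it. Then $\K$ is a monoidal category with unit $k$.

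\emph{Next we construct an algebra with a derivation.} Let $\Lambda\subseteq E$ be spanned by $1$ and $\varepsilon$. Then $\Lambda\tau$ is a $\Lambda$-bimodule and $\partial:\Lambda\to\Lambda\tau$ is a derivation with image $k\tau$. Applying the lax monoidal functor $\K(k,-)$ gives a $k$-algebra, a bimodule and a derivation
\[
B=\K(k,\Lambda),\qquad\Omega=\K(k,\Lambda\tau),\qquad\partial:B\to\Omega .
\]
A chain map $k\to\Lambda$ is a scalar, so $s$ and $t$ give algebra maps $B\to k$. They are distinct by Lemma~\ref{lem:cone}. For $b\in B$ we have $\int b=(t(b)-s(b))\varepsilon$ by (T3), and so
\begin{equation}\label{eq:stokes}
\textstyle\int\partial b=(t(b)-s(b))\,\tau .
\end{equation}

Since $k\tau$ is invertible, tensoring with it on either side is an equivalence of $\K$. Also $\mu$ identifies both $\Lambda\otimes k\tau$ and $k\tau\otimes\Lambda$ with $\Lambda\tau$. Hence $b\mapsto\mu(b\otimes1_{k\tau})$ and $b\mapsto\mu(1_{k\tau}\otimes b)$ are both bijections $B\to\K(k\tau,\Lambda\tau)$. So there is a bijection $\alpha:B\to B$ with
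\[
\mu(b\otimes1_{k\tau})=\mu(1_{k\tau}\otimes\alpha(b)).
\]
Applying $t$ shows that $t\alpha=t$. For $c\in B$ the homotopy $\partial c$ factors through $k\tau$. Precomposing the last equation with $\partial c:k\hto k\tau$ and using the interchange law gives
\begin{equation}\label{eq:twist}
b\cdot\partial c=\partial c\cdot\alpha(b)\qquad(b,c\in B).
\end{equation}

\emph{We pass to a finite-dimensional quotient.} By interchange, multiplying $b\in B$ on either side by a fixed element of $B$ or $\Omega$ amounts to postcomposing $b$ with a fixed homotopy; for instance $b\cdot y=\mu(1_\Lambda\otimes y)\,b$. It follows that
\[
J=\Null(k,\Lambda)\cap\ker s\cap\ker t
\]
is a two-sided ideal of $B$, and that the sub-bimodule
\[
\Omega_0=\{y\in\Omega:\textstyle\int b\cdot y\cdot c=0\text{ for all }b,c\in B\}
\]
contains $J\Omega$, $\Omega J$ and $\partial J$. So $\partial$ descends to a derivation from $\bar B=B/J$ to the $\bar B$-bimodule $\Omega/\Omega_0$, on which $\int$ is still defined. By (T3) the algebra $\bar B$ is finite-dimensional.

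\emph{Finally we consider an idempotent.} Choose $e\in B$ whose image in $\bar B$ is a primitive idempotent with $t(e)=1$. The algebra $e\bar Be$ is local, and its maximal ideal is the kernel of $t$. If $s(e)$ were $1$ then $s$ and $t$ would agree on $e\bar Be$, and hence on $\bar B$. So $s(e)=0$.

Let $\theta$ be the class of $\partial e$ in $\Omega/\Omega_0$, and put $e'=\alpha(e)$ and $e''=\alpha^{-1}(e)$. The Leibniz rule and \eqref{eq:twist} give
\[
\theta=e\theta+\theta e,\qquad e\theta=\theta e',\qquad\theta e=e''\theta .
\]
Therefore
\[
\theta ee'=(1-e)\theta e'=(1-e)e\theta=0,\qquad e''e\theta=e''\theta(1-e)=\theta e(1-e)=0 .
\]
As $t(e')=t(e'')=1$, the elements $ee'e$ and $ee''e$ are units of $e\bar Be$. It follows that $\theta e=0$ and $e\theta=0$, so that $\theta=0$. But $\int\theta=\tau$ by \eqref{eq:stokes}.
\end{proof}

\section{The case of commutative, Lie and unbounded algebras}
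We now let $\C$ be one of the following categories.
\begin{enumerate}
\item[(A)] Unbounded associative unital dg algebras over a field.
\item[(B)] Commutative dg algebras, with or without unit, or dg Lie algebras, over a field of characteristic zero and with degrees in a range $R$. In the unital case $0\in R$.
\end{enumerate}
A system on $\C$ is \emph{homological} if $sf$ and $tf$ induce the same map on homology for every homotopy $f$.

\subsection{From algebras to complexes.}
We shall extract a tensor system from any adjoint homological system on $\C$. The tensor product will be recovered as the kernel of the map from a coproduct to a product, that is, as a co-smash product in the sense of \cite{CJ03}. Condition (T3) comes from the next lemma, an analogue of the local finiteness of coalgebras. We write $\bar f:CA\to B$ for the algebra map corresponding to $f:A\hto B$.

\begin{Lemma}\label{lem:finite}
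Suppose given an adjoint homological system on $\C$, and let $\sigma$ be a cycle of degree $n$ in $A\in\C$. There are homogeneous elements $x,v_1,\dots,v_m$ of $CA$, with $x$ of degree $n+1$, such that for all $f:A\hto B$ and $g:B\hto B'$:
\begin{enumerate}
\item $d\bar f(x)=(tf)(\sigma)-(sf)(\sigma)$;
\item $\overline{gf}(x)$ depends only on $g$ and on $\bar f(v_1),\dots,\bar f(v_m)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\eta_A:A\hto CA$ be the unit, so that $f=\bar f\eta_A$. As the system is homological, there is $x$ with $dx=(t\eta_A)(\sigma)-(s\eta_A)(\sigma)$. This gives (a).

Let $\delta:CA\to CCA$ correspond to $\eta_{CA}\eta_A$. By naturality of $\eta$ we have $\overline{gf}=\bar g\circ C\bar f\circ\delta$. As an endofunctor of $\C$, the functor $C$ is left adjoint to $F$ and so preserves colimits. Now $CA$ is the filtered union of its finitely generated dg subalgebras. So $\delta(x)$ lies in the image of $CV\to CCA$ for one such subalgebra $V$, and $\overline{gf}(x)$ depends only on $g$ and $\bar f|_V$. Take the $v_i$ to be generators of $V$.
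\end{proof}

\begin{Proposition}\label{prop:B}
In case \textup{(B)} every adjoint homological system on $\C$ is trivial.
\end{Proposition}
\begin{proof}
We begin with Lie algebras and non-unital commutative algebras, and write the product as $ab$ in both cases. Regard $\V$ as the full subcategory of algebras with zero product, and let $\K$ be the full subcategory of $\HH$ on the same objects. We use Lemma~\ref{lem:formal} throughout.

\emph{Nilpotent quotients are enriched.} Let $\gamma_cA$ be the span of the products of at least $c$ elements of $A$. On the coproduct of $c$ copies of $A$, let $p_i$ be the endomorphism that kills the $i$-th copy and fixes the others. The joint kernel of these commuting idempotents is the image of the linear map $\prod_i(1-p_i)$, and so is spanned by the monomials involving every copy. The fold map carries it onto $\gamma_cA$. Thus $A/\gamma_cA$ and $\gamma_cA$ are built from $A$ by limits and colimits, and are enriched functors of $A$.

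In particular $A\to A/\gamma_2A$ is natural and epi in $\HH$, and invertible on $\V$, so it reflects $\HH$ onto $\K$. Hence $M\oplus N=(M\sqcup N)/\gamma_2$ is a coproduct in $\K$ as well as a product. This is (T1).

\emph{The tensor product is enriched.} For $M,N\in\V$ put
\[
W(M,N)=(M\sqcup N)/\gamma_3=M\oplus N\oplus(M\otimes N),
\]
where $m\otimes n$ stands for $mn$. Then $M\otimes N$ is the kernel of $W(M,N)\to M\times N$, and we use this to enrich $\otimes$. The definition has the following consequence.
\begin{quote}
$(*)$ Let $M\to A$ and $N\to A$ be enriched transformations, where $M$ and $N$ are $\V$-valued. If their images generate a subalgebra in which all triple products vanish, then the product $M\otimes N\to A$ is enriched.
\end{quote}
Indeed $M\sqcup N\to A$ then factors through $W(M,N)$. By $(*)$ the two product maps from $M\otimes N$ and $N\otimes M$ to $W(M,N)$ are enriched. They are monic and differ by the symmetry, up to a global sign, so the symmetry is enriched.

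Let $W=W(M,N,Q)$ be obtained from $M\sqcup N\sqcup Q$ by killing $\gamma_4$, together with $\gamma_3$ of each of the three binary coproducts. This is an enriched functor. It is the quotient of the free algebra on $M\oplus N\oplus Q$ by the monomials having two letters from the same summand. Two uses of $(*)$ show that each of the maps
\begin{align*}
j_1&:(M\otimes N)\otimes Q\to W,& (m\otimes n)\otimes q&\mapsto(mn)q,\\
j_2&:M\otimes(N\otimes Q)\to W,& m\otimes(n\otimes q)&\mapsto m(nq),\\
j_3&:N\otimes(M\otimes Q)\to W,& n\otimes(m\otimes q)&\mapsto n(mq)
\end{align*}
is enriched. In the commutative case $j_2$ is monic and $j_1$ is its composite with the associativity isomorphism, which is therefore enriched. In the Lie case $[x,[y,z]]$ and $[y,[x,z]]$ form a basis of the multilinear Lie polynomials in three variables. So the enriched map $(j_2,j_3)$ from the direct sum is monic. By the Jacobi identity $j_1$ factors through it, and the first component of the factorisation is the associativity isomorphism. This proves (T2).

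\emph{Condition \textup{(T3)} holds.} Apply Lemma~\ref{lem:finite} with $A=S$ and put $\int f=\bar f(x)$. The functions $f\mapsto\bar f(v_i)$ on $\K(S,M)$ are natural in $M$, and so linear. When $M$ is finite-dimensional their joint kernel has finite codimension. For $f$ in this kernel we have $\int gf=\int g0=0$ for all $g$.

\emph{Conclusion.} By Proposition~\ref{prop:symmetric}, $\K$ is trivial. Fix a one-dimensional $S\in\V$. For $A\in\C$ let $I$ be the kernel of $A\sqcup S\to A$, and put $GA=I/\gamma_2I$. This is an enriched functor $\C\to\V$, so $G(sf)=G(tf)$ for every homotopy $f$. Now $GA$ is the free $A$-module on $S$. In other words it is $UA\otimes S$, where $UA$ is $k\oplus A$ in the commutative case and the enveloping algebra in the Lie case. Since $A$ embeds naturally in $UA$, in the Lie case by the Poincar\'e--Birkhoff--Witt theorem, $G$ is faithful. Hence $sf=tf$.

It remains to treat unital commutative algebras. Here $\C/k$ is equivalent to the category of non-unital ones, and its induced system is adjoint and homological, hence trivial. Any homotopy $f:A\hto B$ in $\C$ gives a homotopy $1\times f:k\times A\hto k\times B$ over $k$. So again $sf=tf$.
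\end{proof}

For associative algebras the same construction would produce $(M\otimes N)\oplus(N\otimes M)$. We use idempotents to isolate one summand.

\begin{Proposition}\label{prop:A}
In case \textup{(A)} every adjoint homological system on $\C$ is trivial.
\end{Proposition}
\begin{proof}
For a finite set $I$, let $\C_I$ be the category of algebras $A$ with maps $k^I\to A\to k^I$ composing to the identity. It has a zero object, and it carries an adjoint system by Lemma~\ref{lem:formal}(c).

If $J$ is disjoint from $I$, then $A\mapsto A\times k^J$ is an enriched functor $\C_I\to\C_{I\cup J}$ that preserves finite coproducts. \emph{It is fully faithful on homotopies.} To see this, consider $f:A\times k^J\hto B\times k^J$ in $\C_{I\cup J}$. Its component in $k^J$ is the projection, since $f$ is over $k^{I\cup J}$. Since $f$ is under $k^{I\cup J}$, its component in $B$ factors uniquely through the pushout $(A\times k^J)\sqcup_{k^{I\cup J}}k^I=A$. The resulting homotopy $A\hto B$ is under and over $k^I$.

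For distinct $i,j\in I$ and a complex $M$, let $U_{ij}M\in\C_I$ be the square-zero extension $k^I\oplus M$ in which $M=e_iMe_j$. This is also the tensor algebra of $M$ over $k^I$. The functor $U_{ij}$ is fully faithful and preserves finite products and coproducts. Define $\K(M,N)$ to be the set of homotopies $U_{01}M\hto U_{01}N$ in $\C_{\{0,1\}}$. This is a system on $\V$ satisfying (T1). By the previous paragraph, each $U_{ij}$ is enriched and fully faithful on homotopies, for any $I$.

In $\C_{\{0,1,2\}}$ we have
\[
U_{01}M\sqcup U_{12}N=k^3\oplus M\oplus N\oplus(M\otimes N),
\]
and the kernel of the map to the product is $U_{02}(M\otimes N)$. We use this to enrich $\otimes$. It follows that the inclusion
\[
U_{il}(M\otimes N)\to U_{ij}M\sqcup U_{jl}N
\]
is enriched for any distinct $i,j,l$ in any $I$. Using this twice we obtain enriched monomorphisms from $U_{03}((M\otimes N)\otimes Q)$ and from $U_{03}(M\otimes(N\otimes Q))$ into
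\[
U_{01}M\sqcup U_{12}N\sqcup U_{23}Q .
\]
They differ by the associativity isomorphism, and (T2) follows from Lemma~\ref{lem:formal}(b).

For (T3), apply Lemma~\ref{lem:finite} in $\C$ to $A=U_{01}S$. If $f\in\K(S,M)$ and $v\in CA$, then $\bar f(v)$ lies in $k^2\oplus M$. Its first component does not depend on $f$, because $f$ is over $k^2$. Its second component is natural in $M$, and so linear in $f$. Let $\int f$ be the second component of $\bar f(x)$. As before, $\Null(S,M)$ contains every $f$ for which the second components of all the $\bar f(v_i)$ vanish.

So $\K$ is trivial by Proposition~\ref{prop:unbounded}, and it suffices to show that the forgetful functor $\C\to\V$ is enriched. As $k$ is initial in $\HH$, the functor $A\mapsto A'=k\times A\times k$ into $k^3/\C$ is enriched. Let $y$ and $z$ be the generators of $U_{01}k$ and $U_{12}k$, and form the following coproducts in $k^3/\C$:
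\[
W_1=A'\sqcup U_{01}k=A'\oplus yA,\qquad W_2=A'\sqcup U_{12}k=A'\oplus Az,
\]
\[
W=A'\sqcup U_{01}k\sqcup U_{12}k=A'\oplus yA\oplus Az\oplus yAz .
\]
Killing $z$ and $y$ respectively gives an enriched map $W\to W_1\times W_2$. Its pullback along $k^3\to W_1\times W_2$ is $k^3\oplus yAz\cong U_{02}A$. So $A\mapsto U_{02}A$ is an enriched functor into $\C_{\{0,1,2\}}$, as required.
\end{proof}

\begin{Theorem}\label{thm:no}
Let $\C$ be as in \textup{(A)} or \textup{(B)}. Suppose that $\C$ underlies a simplicial category with tensors and cotensors by finite simplicial sets, in which simplicially homotopic maps induce the same map on homology. Then every function complex is discrete.
\end{Theorem}
\begin{proof}
By Propositions~\ref{prop:B} and~\ref{prop:A}, homotopic maps in $\C$ are equal. Applying this to maps $A\to B^{\Delta^n}$ shows that homotopic maps $\Delta^n\to\Map(A,B)$ are equal. Since the identity of $\Delta^n$ is homotopic to a constant map, every simplex of $\Map(A,B)$ is a degeneracy of a vertex.
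\end{proof}

Neither hypothesis can be dropped. The enrichment by polynomial forms satisfies the condition on homology, and the enrichment $\Map(A,B)_n=\Hom(A,B)^{n+1}$ has all tensors and cotensors.

\subsection{No simplicial model structure.}
The next two results hold with Quillen's original definition, which asks only for tensors and cotensors by finite simplicial sets. We use two standard facts about a simplicial model category \cite[II.2]{Q67}: simplicially homotopic maps become equal in the homotopy category, and each coslice is again a simplicial model category.

\begin{Corollary}\label{cor:model}
Let $\C$ be the category of unbounded associative unital dg algebras over a non-zero commutative ring, or one of the categories in \textup{(B)}. No model structure on $\C$ whose weak equivalences are the quasi-isomorphisms can be made simplicial.
\end{Corollary}
\begin{proof}
In the first case, let $\kappa$ be the quotient of the ground ring by a maximal ideal. Then $\kappa/\C$ is the category of dg $\kappa$-algebras, so we may assume that the ground ring is a field.

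Suppose that such a model structure were simplicial. Homology factors through the homotopy category, so Theorem~\ref{thm:no} applies and all function complexes are discrete. From a cofibrant to a fibrant object these compute the mapping spaces of the simplicial localisation, which depends only on the weak equivalences \cite{DK80}. So all of these mapping spaces are homotopy discrete. But they can also be computed in the standard model structure, lifted from complexes. There the mapping space from the free algebra on a cycle of degree $n$ to an algebra $B$ has fundamental group $H_{n+1}(B)$, which is non-zero for suitable $n$ and $B$.
\end{proof}

This includes the commutative cochain algebras of Bousfield and Gugenheim \cite{BG76}, and Quillen's $r$-reduced dg Lie algebras \cite{Q69} for every $r$.

\subsection{No simplicial structure on dg categories.}
Tabuada constructed two model structures on small dg categories, whose weak equivalences are the quasi-equivalences \cite{Tab05a} and the Morita equivalences \cite{Tab05b}. In both, weak equivalences induce quasi-isomorphisms on hom-complexes. In both, the trivial fibrations are the dg functors that are surjective on objects and are surjective quasi-isomorphisms on hom-complexes.

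\begin{Corollary}\label{cor:dgcat}
Over a non-zero commutative ring, neither model structure can be made simplicial.
\end{Corollary}
\begin{proof}
Suppose that one of them is simplicial. Take $\kappa$ as above, regard it as a dg category with one object, and let $\D$ be the simplicial model category of dg categories under $\kappa$. The category $\C$ of dg $\kappa$-algebras is the full subcategory of $\D$ consisting of the dg categories with one object. The inclusion has a right adjoint $\End$, which takes the endomorphisms of the base object. It preserves limits and both categories are locally presentable, so it has a left adjoint too.

Hence the edges of the function complexes of $\D$ form an adjoint system on $\C$, with $FB=\End(B^{\Delta^1})$. It is homological because $H_*\End$ inverts weak equivalences. By Proposition~\ref{prop:A} it is trivial, so the two projections $FB\to B$ are equal for every $B$.

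Let $B=\kappa\oplus M$ be the square-zero extension by a non-zero acyclic complex. Then $B\to\kappa$ is a trivial fibration, and by SM7 so is
\[
B^{\Delta^1}\to(B\times B)\times_{\kappa\times\kappa}\kappa^{\Delta^1}.
\]
This dg functor is therefore surjective on hom-complexes, so the image of $FB\to B\times B$ contains $M\times M$. This is a contradiction.
\end{proof}

\subsection{Yekutieli's question.}
For unbounded dg rings, Yekutieli \cite{Yek26} studies the simplicial sets $\SHom(A,B)$ defined by normalised cochains on simplices. He asks in Remark 0.15 whether, for semi-free dg rings, they admit a natural composition giving a simplicial enrichment. Since only semi-free rings are involved, Theorem~\ref{thm:no} does not apply as stated. However the path object is now prescribed, and a direct argument with one idempotent suffices.

All that we need is that $\SHom(A,B)_1=\Hom(A,I\otimes B)$, where $I$ is the ring of normalised cochains on $\Delta^1$. It has a basis consisting of orthogonal idempotents $e_0,e_1$ and a cycle $y=e_0ye_1$ of degree $-1$.

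\begin{Proposition}
There is no simplicial category with objects the semi-free dg rings and function complexes $\SHom(A,B)$, in which composition with a homomorphism is given by the functoriality of $\SHom$.
\end{Proposition}
\begin{proof}
Suppose that there is one. Let $B$ be the free dg ring on a cycle $x$ of degree $-1$, and let $g$ be the edge of $\SHom(B,\Z)$ given by $x\mapsto y$. Composition with $g$ gives functions $\Hom(A,I\otimes B)\to\Hom(A,I)$, natural in the semi-free ring $A$. The semi-free rings include the free dg rings on finite graded sets, which form the algebraic theory of dg rings. So on these rings the functions are induced by a homomorphism $\phi:I\otimes B\to I$, and by naturality they are induced by $\phi$ for every semi-free $A$.

Composing $g$ with the identity of $B$ shows that $\phi(1\otimes x)=y$. Since composition commutes with the two face maps, $\phi(e_1\otimes1)$ is an element of degree $0$ with values $0$ and $1$ at the two vertices, and so is $e_1$. But $e_1\otimes1$ commutes with $1\otimes x$, whereas $e_1y=0$ and $ye_1=y$.
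\end{proof}

Our results do not decide whether unbounded dg rings have some other enrichment satisfying (1) and (3) of the introduction. They show that no such enrichment can also satisfy (2).

\end{document}
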